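\documentclass[a4paper,pra,twocolumn,notitlepage]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathds{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\!\langle#2|}

\begin{document}

\title{Entropic limitations on causally separable and indefinite causal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropies of a quantum process can reveal that it has no fixed causal order. The known inequalities of this kind, however, are violated even by classical mixtures of orders. We derive a dimension-independent von Neumann entropy inequality that holds for every causally separable process, so that its violation certifies indefinite causal order. The quantum switch violates it, by an amount that tends to the relative entropy of coherence of the control as the target dimension grows. We then determine the largest possible violation: no bipartite process matrix, of any dimension, violates the inequality by more than one bit, and the switch approaches this value. The bound follows from a new trace inequality, which shows that the conditional mutual information of the two outputs given the two inputs never exceeds one bit. Finally, we extend the inequality to any number of parties with classically controlled, possibly dynamical, order. Every pure process with indefinite causal order violates a member of the resulting family.
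\end{abstract}

\maketitle

\section{Introduction}

Operations performed in separate laboratories usually follow one another in a fixed order, and the most general quantum process connecting them in this way is a quantum comb~\cite{comb}. The order may also be selected by a classical random variable, in which case the process is called causally separable. The process matrix formalism~\cite{OCB} contains a third possibility, indefinite causal order, which no such classical variable explains. Its best known instance is the quantum switch~\cite{switch}, where a qubit coherently controls the order of two operations. A recent review is Ref.~\cite{review}.

It is natural to ask whether entropies can tell these three cases apart. In entanglement theory a negative conditional entropy excludes every separable state~\cite{CerfAdami}, and its value has a meaning in terms of state merging~\cite{merging}. Capela and Goswami~\cite{CG} took a first step towards a counterpart for causal order. They let each party keep its input and send out half of a maximally entangled state, and they proved an inequality for the entropies of the resulting state when two parties act in a fixed order. The switch violates their inequalities. So does the switch with its control discarded, which is a classical mixture of two orders. Their test therefore does not certify indefinite causal order. They also leave open the extension to more parties and the question of an operational interpretation.

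Here we address three questions. Is there an entropy inequality, for the same intervention, that all causally separable processes obey and that the switch violates? How strongly can an arbitrary process violate it? Which processes can be detected in this way? The first answer rests on monogamy. In a causally separable process, Alice's output cannot be strongly entangled with both the laboratory inputs and the global future, even if each of the two is handed Bob's reference system. The second answer is exactly one bit, which is the main technical result of this paper. The third answer is that a multipartite version of the inequality detects every pure process with indefinite causal order.

Entropic constraints on causally separable processes have been studied before at the level of measurement statistics. Ibnouhsein and Grinbaum~\cite{IG} bounded mutual informations in causal games, and Goswami and Costa~\cite{GC} bounded two-way classical communication. Miklin \emph{et al.}~\cite{Miklin} derived entropic inequalities for causal correlations and reported no violation by a process matrix. Inequalities valid for all causal correlations cannot detect the switch, whose correlations are causal~\cite{Araujo,OG}. Francica~\cite{Francica} compared the outcome entropy of a particular qubit process with a numerically estimated maximum over separable processes having the same no-signalling part. Conditional entropies of channels have also been used to detect causal influence~\cite{DGP}. To our knowledge, none of the earlier work gives a von Neumann entropy inequality that separates the switch from all causally separable processes, or an exact bound on an entropic violation over all process matrices. Our bound is an entropic analogue of the Tsirelson bounds for causal inequalities of Liu and Chiribella~\cite{LC}.

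Like the inequalities of Ref.~\cite{CG} and the linear witnesses of Ref.~\cite{Araujo}, our inequalities are device dependent. Linear witnesses detect every nonseparable process, but they have to be tailored to it. The bipartite inequality below is a single formula, valid in every dimension and invariant under local changes of basis.

Section~\ref{sec:prelim} recalls the formalism and the inequality of Ref.~\cite{CG}. Section~\ref{sec:results} presents the new inequality, its violation by the switch, the one-bit bound, and the extensions to many parties and to R\'enyi entropies. Section~\ref{sec:conclusion} lists open problems, and the appendices contain the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum processes and their states}

All systems are finite dimensional, and logarithms are in base two. We write $\omega_X=\id_X/\dim(X)$ for the maximally mixed state. We write $\ket{\Phi}_{XY}$ for the normalized maximally entangled vector and $\Phi_{XY}$ for its projector.

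A bipartite process $\Upsilon$ delivers inputs $A_0$ and $B_0$ to Alice and Bob, collects their outputs $A_1$ and $B_1$, and produces a global future system $F$. It is described by a positive semidefinite process matrix $W$ on these five systems, and it is called pure if $W$ has rank one. The global past is taken to be trivial. A process with a global past is brought to this form by feeding it a fixed state, whose purifying system may be included in $F$.

We use the intervention of Ref.~\cite{CG}. Each party stores its input, sends half of a maximally entangled state into the process, and keeps the other half as a reference. The references are again denoted by $A_1$ and $B_1$. The resulting state is
\begin{equation}
\tau=\frac{W}{\dim(A_1)\dim(B_1)}.
\end{equation}
We abbreviate the pair of inputs as $R=A_0B_0$.

Define the maps
\begin{equation}
\E_A(Z)=\omega_{A_1}\otimes\Tr_{A_1}Z,\qquad
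\E_B(Z)=\omega_{B_1}\otimes\Tr_{B_1}Z,
\end{equation}
and $\E=\E_A\E_B$. For every bipartite process, whatever its causal structure, the marginal $\rho=\tau_{RA_1B_1}$ satisfies~\cite{OCB,Araujo}
\begin{equation}\label{eq:valid}
\rho+\E(\rho)=\E_A(\rho)+\E_B(\rho).
\end{equation}

\begin{definition}\label{def:sep}
A bipartite process has the fixed order $A\preceq B$ if it consists of a state preparation on $A_0$ and a memory, a channel from $A_1$ and the memory to $B_0$ and a new memory, and a channel from $B_1$ and that memory to $F$. The order $B\preceq A$ is defined symmetrically. A process is causally separable if it is a convex combination of a process with $A\preceq B$ and a process with $B\preceq A$. Otherwise it has indefinite causal order.
\end{definition}

The last channel in such a circuit preserves the trace, so
\begin{equation}\label{eq:last}
A\preceq B\quad\Longrightarrow\quad \tau_{RA_1B_1}=\tau_{RA_1}\otimes\omega_{B_1},
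\end{equation}
and likewise for $B\preceq A$.

\subsection{Information inequalities}

Let $\eta(x)=-x\log x$ and $h(x)=\eta(x)+\eta(1-x)$. The entropy of a system $X$ in the state $\rho_X$ is $H(X)=H(\rho_X)=\Tr\eta(\rho_X)$. As usual, $H(X|Y)=H(XY)-H(Y)$, $I(X{:}Y)=H(X)-H(X|Y)$ and $I(X{:}Y|Z)=H(X|Z)-H(X|YZ)$. Entropies refer to $\tau$ unless stated otherwise.

We need two standard consequences of strong subadditivity~\cite{LR}. The conditional entropy is concave in the state. Moreover, any three \emph{disjoint} systems obey weak monotonicity,
\begin{equation}\label{eq:wm}
H(X|Y)+H(X|Z)\ge0,
\end{equation}
with equality if the state of $XYZ$ is pure.

The main result of Ref.~\cite{CG} is that $A\preceq B$ implies
\begin{equation}\label{eq:CG}
H(RA_1B_1F)-H(RA_1)\ge\log\frac{\dim(B_1)}{\dim(F)}.
\end{equation}
Since $\tau_{B_1}=\omega_{B_1}$, the left side minus the right side equals
\begin{equation}
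\big[H(F|RA_1B_1)+\log\dim(F)\big]-I(B_1{:}RA_1).
\end{equation}
The bracket is nonnegative for every state, and the mutual information vanishes under Eq.~\eqref{eq:last}. A violation of Eq.~\eqref{eq:CG} and of its mirror image thus shows that there is signalling in both directions. Mixtures of orders have this feature too, so a different kind of inequality is needed to exclude them.

\section{Results}\label{sec:results}

\subsection{An information inequality for causally separable processes}

\begin{theorem}\label{thm:sep}
Every causally separable bipartite process with global future $F$ satisfies
\begin{equation}\label{eq:main}
\Delta\coloneqq H(A_1|A_0B_0B_1)_\tau+H(A_1|B_1F)_\tau\ge0 .
\end{equation}
The same holds with Alice and Bob exchanged.
\end{theorem}

The proof is in Appendix~\ref{app:sep}. Equation~\eqref{eq:main} is not an instance of Eq.~\eqref{eq:wm}, because $B_1$ appears in both conditions. Causal separability is what allows Bob's reference to be counted twice. If Bob acts last, his reference is uncorrelated with $RA_1$, and a fresh maximally mixed system can stand in for it. If Alice acts last, the whole of $RB_1$ is uncorrelated with $A_1$ and can be prepared anew.

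The inequality contains no dimensions, and it involves only two marginals of $\tau$. It also has an operational reading. The quantity $H(X|Y)$ is the optimal rate of entanglement consumed in merging $X$ to a receiver who holds $Y$, with negative values meaning that entanglement is gained~\cite{merging}. Thus $\Delta$ is the sum of the costs of two alternative tasks: merging Alice's reference to a receiver who holds the inputs, and merging it to a receiver who holds the future, with Bob's reference at the receiver in both. A negative total cost requires indefinite causal order.

Applying Eq.~\eqref{eq:wm} to $A_1$, $R$ and $B_1F$ gives, for every process,
\begin{equation}\label{eq:DeltaI}
\Delta\ge-I(A_1{:}B_1|A_0B_0),
\end{equation}
with equality for pure processes.

\subsection{Violation of the inequality by the quantum switch}

The switch sends a target $T_0$ of dimension $d\ge2$ through Alice and then Bob if the control is $\ket0$, and through Bob and then Alice if it is $\ket1$. It outputs the target $T_1$ and the control $C_1$. Let the control be prepared in the state
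\begin{equation}
\varphi=\begin{pmatrix}\lambda&c\\ c^*&\mu\end{pmatrix},\qquad \mu=1-\lambda .
\end{equation}
For $c=0$ the process is causally separable.

\begin{proposition}\label{prop:switch}
(a) Let the target be prepared in $\ket0$, let $\varphi$ be pure, and let $F=T_1C_1$, as in Ref.~\cite{CG}. Then $\Delta<0$ for every $0<\lambda<1$.

(b) Let the target be maximally entangled with a system $P$, and let $F=T_1C_1P$. With $\epsilon=d^{-2}$, every $\varphi$ gives
\begin{equation}\label{eq:switch}
\Delta=H(\varphi)+\eta(\epsilon)-\eta(\mu+\epsilon\lambda)-\Tr\eta(\Lambda),
\end{equation}
where
\begin{equation}
\Lambda=\begin{pmatrix}\lambda&c/d\\ c^*/d&\epsilon\mu\end{pmatrix}.
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:switch}. For a pure control, $\Lambda$ has rank one, and Eq.~\eqref{eq:switch} becomes
\begin{equation}\label{eq:switchpure}
\Delta=\eta(\epsilon)-\eta(\lambda+\epsilon\mu)-\eta(\mu+\epsilon\lambda).
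\end{equation}
This is strictly convex in $\lambda$ and vanishes at $\lambda=0,1$, so it is negative in between. For a qubit target and $\lambda=1/2$, the violation is $\frac54\log\frac85-\frac12\approx0.35$ bits.

The violation survives dephasing of the control. At fixed $\lambda$, the witness is concave in $c$ and depends only on $|c|$, so it is nonincreasing in $|c|$. For $d=2$ and $\lambda=1/2$, Eq.~\eqref{eq:switch} is negative at $|c|=0.35$, that is, at $70\%$ of the maximal coherence. For large targets,
\begin{equation}\label{eq:limit}
\lim_{d\to\infty}\Delta=-\big[h(\lambda)-H(\varphi)\big].
\end{equation}
The bracket is the relative entropy of coherence of the control~\cite{BCP}, which is positive whenever $c\ne0$. Any nonzero coherence between the two orders is therefore detected once $d$ is large enough.

\subsection{The largest violation allowed by the process formalism}

Each term of $\Delta$ can be as low as $-\log\dim(A_1)$. One might therefore expect processes more exotic than the switch to give violations that grow with the dimension. This does not happen.

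\begin{theorem}\label{thm:onebit}
Every bipartite process, with or without indefinite causal order and in any dimension, satisfies
\begin{equation}\label{eq:onebit}
I(A_1{:}B_1|A_0B_0)_\tau\le1
\qquad\text{and}\qquad \Delta\ge-1 .
\end{equation}
Both constants are optimal. They are approached by the switch of Proposition~\ref{prop:switch}(b) with a pure control, $\lambda=1/2$ and $d\to\infty$.
\end{theorem}

For a causally separable process the first bound has a simple reason. The conditional mutual information vanishes for each fixed order, and the order is one classical bit. Conditioning on such an order variable is also the device used in Ref.~\cite{Miklin}. A general process has no order variable, yet it obeys the same bound. The proof, given in Appendix~\ref{app:onebit}, uses only positivity and Eq.~\eqref{eq:valid}. It establishes a trace inequality for resolvents and then integrates it.

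Theorem~\ref{thm:onebit} says that the gain in the two merging tasks is at most one ebit in total. It also says that the switch is asymptotically optimal among all bipartite process matrices, including those that violate causal inequalities.

\subsection{Information inequalities for any number of parties}

Consider now $N$ parties with inputs $A_0^k$ and outputs $A_1^k$. Let $\tau$ again be the normalized process matrix, obtained from the same intervention. We call the process causally separable if it is a quantum circuit with classical control of causal order~\cite{Wechs}. In such a circuit, the party that acts next may depend on measurements made after the earlier parties have acted. The class contains all mixtures of fixed orders, and for $N=2$ it is the class of Definition~\ref{def:sep}. Its defining conditions are recalled in Appendix~\ref{app:multi}.

\begin{definition}\label{def:split}
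A splitting of $\tau$ consists of a set $S$ of at least two parties, an isometry $\bigotimes_{k\in S}A_0^k\to R\otimes Q_0$, and isometries $A_1^k\to X_k\otimes Q_k$ for $k\in S$. We denote by $Q$ everything other than $R$ and the $X_k$. It comprises $F$, the systems of the parties outside $S$, $Q_0$ and the $Q_k$.
\end{definition}

A splitting is applied to the stored systems after the process has run, and it maps a pure $\tau$ to a pure state. Fix $a\in S$. For $U\subseteq S\setminus\{a\}$, let $\bar U$ be its complement in $S\setminus\{a\}$ and let $X_U=\bigotimes_{k\in U}X_k$. Define
\begin{align}
\Delta_+&=\sum_{|U|\,\text{even}}H(X_a|X_UR)+\sum_{|U|\,\text{odd}}H(X_a|X_{\bar U}Q),\\
\Delta_-&=\sum_{|U|\,\text{odd}}H(X_a|X_UR)+\sum_{|U|\,\text{even}}H(X_a|X_{\bar U}Q).
\end{align}
For $N=2$ and trivial isometries, $\Delta_-$ is the witness $\Delta$.

\begin{theorem}\label{thm:multi}
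Every causally separable $N$-partite process satisfies $\Delta_+\ge0$ and $\Delta_-\ge0$ for every splitting and every $a\in S$.
\end{theorem}

The role of the conditional mutual information is now played by a conditional version of McGill's interaction information~\cite{McGill},
\begin{equation}\label{eq:J}
\begin{split}
J&=\sum_{U\subseteq S\setminus\{a\}}(-1)^{|U|}H(X_a|X_UR)\\
&=-\sum_{V\subseteq S}(-1)^{|V|}H(X_VR).
\end{split}
\end{equation}
It gives a complete test of fixed order, and it shows that Theorem~\ref{thm:multi} misses no pure process.

\begin{theorem}\label{thm:complete}
(a) An $N$-partite process, pure or mixed, has a fixed causal order if and only if $J=0$ for every splitting.

(b) A pure $N$-partite process has indefinite causal order if and only if $\Delta_+<0$ or $\Delta_-<0$ for some splitting.

In both statements it suffices to use splittings in which $R$ and each $X_k$ record the outcome of a two-outcome measurement.
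\end{theorem}

Both theorems are proved in Appendix~\ref{app:multi}. By part (a), every process that Ref.~\cite{CG} certifies to have no fixed order is also certified by $J\ne0$ for a suitable splitting. The same is true of every such process on which that test is inconclusive.

\subsection{Witnessing indefinite causal order with generalized entropies}

The proof of Theorem~\ref{thm:sep} shows that the two marginals in Eq.~\eqref{eq:main} fit into a single tripartite state. Any monogamy relation for quantum states therefore becomes a witness of indefinite causal order.

As an example, let
\begin{equation}
\widetilde H_\alpha(X|Y)_\rho=-\min_{\sigma_Y}\widetilde D_\alpha(\rho_{XY}\|\id_X\otimes\sigma_Y),
\end{equation}
where $\widetilde D_\alpha$ is the sandwiched R\'enyi divergence. Take $\alpha,\beta\in[1/2,\infty]$ with $1/\alpha+1/\beta=2$. Duality and data processing give $\widetilde H_\alpha(X|Y)+\widetilde H_\beta(X|Z)\ge0$ for every tripartite state~\cite{ML,Beigi}. Applied to the state of Lemma~\ref{lem:share}, this shows that every causally separable bipartite process satisfies
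\begin{equation}
\widetilde H_\alpha(A_1|A_0B_0B_1)_\tau+\widetilde H_\beta(A_1|B_1F)_\tau\ge0 .
\end{equation}
The end points of this family pair the conditional min- and max-entropies.

\section{Conclusion}\label{sec:conclusion}

The intervention of Ref.~\cite{CG} yields entropic constraints at all three levels of causal structure. For two parties, a fixed order forces $I(A_1{:}B_1|A_0B_0)=0$, causal separability forces $\Delta\ge0$, and the validity of the process alone forces $\Delta\ge-1$. The quantum switch violates the second constraint and asymptotically saturates the third. The first two constraints extend to any number of parties. In that form they characterize fixed order in general, and causal separability for pure processes.

Several questions remain. For mixed processes, a violation is sufficient for indefinite causal order, but we do not claim that it is necessary. We have not determined the largest violation of Theorem~\ref{thm:multi} for sets of three or more parties. Finally, our results concern quantum entropies, and they do not settle whether a process matrix can violate the device-independent inequalities of Ref.~\cite{Miklin}. Since Lemma~\ref{lem:share} applies to every monogamy relation, including those for Bell correlations, it may be a useful starting point for device-independent tests.

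\appendix

\section{Proof of the inequality for causally separable processes}\label{app:sep}

Let $B_1'$ be a system isomorphic to $B_1$.

\begin{lemma}\label{lem:share}
For a causally separable bipartite process there is a state $\xi$ of $A_1\otimes(RB_1')\otimes(B_1F)$ such that
\begin{equation}\label{eq:share}
\xi_{A_1RB_1'}=\tau_{A_1RB_1},\qquad \xi_{A_1B_1F}=\tau_{A_1B_1F},
\end{equation}
where $B_1'$ is identified with $B_1$ in the first equation.
\end{lemma}

\begin{proof}
The conditions are linear in $(\xi,\tau)$, so it is enough to treat the two fixed orders and take the convex combination.

If $A\preceq B$, put $\xi=\tau\otimes\omega_{B_1'}$. The second condition is immediate, and the first is Eq.~\eqref{eq:last}.

If $B\preceq A$, put $\xi=\tau_{A_1B_1F}\otimes\tau_{RB_1'}$, where the last factor is a copy of $\tau_{RB_1}$. The second condition is again immediate. The first marginal is $\omega_{A_1}\otimes\tau_{RB_1'}$, which equals $\tau_{A_1RB_1}$ by the mirror image of Eq.~\eqref{eq:last}.
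\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:sep}.} By Lemma~\ref{lem:share},
\begin{equation}
\Delta=H(A_1|RB_1')_\xi+H(A_1|B_1F)_\xi .
\end{equation}
The three systems are now disjoint, so Eq.~\eqref{eq:wm} applies. \qed

\section{Entropies of the quantum switch}\label{app:switch}

\noindent\textit{Proof of Proposition~\ref{prop:switch}(a).} The process is pure, so $\Delta=-I(A_1{:}B_1|R)$. Suppose that this vanishes. By Ref.~\cite{HJPW}, $R$ then decomposes as $\bigoplus_jR_j'\otimes R_j''$ in such a way that
\begin{equation}
\tau_{RA_1B_1}=\bigoplus_jp_j\,\rho^j_{A_1R_j'}\otimes\rho^j_{R_j''B_1}.
\end{equation}
The support of such a state is the intersection of the supports of $\tau_{RA_1}\otimes\id_{B_1}$ and $\tau_{RB_1}\otimes\id_{A_1}$.

For the switch,
\begin{equation}
\begin{split}
\tau_{RA_1B_1}={}&\lambda\,\ketbra00_{A_0}\otimes\Phi_{A_1B_0}\otimes\omega_{B_1}\\
&+\mu\,\ketbra00_{B_0}\otimes\Phi_{B_1A_0}\otimes\omega_{A_1}.
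\end{split}
\end{equation}
The second term shows that $\ket{0000}$ lies in the support of $\tau_{RA_1}\otimes\id_{B_1}$. The first term shows that it lies in the support of $\tau_{RB_1}\otimes\id_{A_1}$. Hence
\begin{equation}
\ket{0000}=\ket0_{A_0}\ket\Phi_{A_1B_0}\ket u_{B_1}+\ket0_{B_0}\ket\Phi_{B_1A_0}\ket v_{A_1}
\end{equation}
for some vectors $u$ and $v$. Projecting $B_0$ onto $\ket1$ gives $u=0$, and projecting $A_0$ onto $\ket1$ gives $v=0$. This is a contradiction. \qed

\medskip
\noindent\textit{Proof of Proposition~\ref{prop:switch}(b).} Here $\tau=\sum_{i,j}\varphi_{ij}\ketbra{w_i}{w_j}\otimes\ketbra ij_{C_1}$, with
\begin{align}
\ket{w_0}&=\ket\Phi_{PA_0}\ket\Phi_{A_1B_0}\ket\Phi_{B_1T_1},\\
\ket{w_1}&=\ket\Phi_{PB_0}\ket\Phi_{B_1A_0}\ket\Phi_{A_1T_1}.
\end{align}
Put $L=2\log d$. We compute the four entropies in $\Delta$.

First, $\tau_{RA_1B_1}=\lambda\,\Phi_{A_1B_0}\otimes\omega_{B_1A_0}+\mu\,\omega_{A_1B_0}\otimes\Phi_{B_1A_0}$. Its nonzero eigenvalues are $\epsilon$, once, and $\epsilon\lambda$ and $\epsilon\mu$, each $d^2-1$ times. Hence
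\begin{equation}\label{eq:e1}
H(RA_1B_1)=L+(1-\epsilon)h(\lambda).
\end{equation}

Second, $\tau_{RB_1}=\omega_{B_0}\otimes(\mu\Phi+\lambda\omega)_{B_1A_0}$, so
\begin{equation}\label{eq:e2}
H(RB_1)=\tfrac L2+\eta(\mu+\epsilon\lambda)+(1-\epsilon)\big[\eta(\lambda)+\lambda L\big].
\end{equation}

Third, $\ket{w_1}$ is obtained from $\ket{w_0}$ by a cyclic permutation of $P$, $A_1$ and $B_1$. Undoing this permutation conditionally on $C_1$ is a unitary on $A_1B_1F$. It maps $\tau_{A_1B_1F}$ to $\omega_{PA_1}\otimes\Phi_{B_1T_1}\otimes\varphi$, so
\begin{equation}\label{eq:e3}
H(A_1B_1F)=L+H(\varphi).
\end{equation}

Fourth, define the two orthonormal families $\ket{u_i}=\ket i_P\ket\Phi_{B_1T_1}$ and $\ket{v_i}=\ket i_{B_1}\ket\Phi_{PT_1}$. In the basis of $C_1$,
\begin{equation}
\tau_{B_1F}=\begin{pmatrix}
\frac{\lambda}{d}\sum_i\ketbra{u_i}{u_i}&\frac{c}{d^2}\sum_i\ketbra{u_i}{v_i}\\[3pt]
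\frac{c^*}{d^2}\sum_i\ketbra{v_i}{u_i}&\frac{\mu}{d^3}\id
\end{pmatrix}.
\end{equation}
On each of the $d$ planes spanned by $\ket{u_i}\ket0$ and $\ket{v_i}\ket1$, this operator acts as $\Lambda/d$. The remaining nonzero spectrum is $\mu/d^3$ with multiplicity $d^3-d$. Hence
\begin{equation}\label{eq:e4}
H(B_1F)=\tfrac L2+\Tr\eta(\Lambda)+(1-\epsilon)\big[\eta(\mu)+\mu L\big].
\end{equation}

Adding Eqs.~\eqref{eq:e1} and \eqref{eq:e3}, subtracting Eqs.~\eqref{eq:e2} and \eqref{eq:e4}, and using $\epsilon L=\eta(\epsilon)$ gives Eq.~\eqref{eq:switch}. \qed

\section{Proof of the one-bit bound for arbitrary processes}\label{app:onebit}

All operators in this appendix act on $RA_1B_1$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Each of $\E_A$, $\E_B$ and $\E$ is completely positive, unital and trace preserving. Each is the orthogonal projection, in the Hilbert--Schmidt inner product, onto a unital $*$-subalgebra. Factors that belong to this subalgebra can be moved out of the map on either side.

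For an operator $Z\ge0$ we use the notation
\begin{equation}
M=\id+\E(Z),\qquad \Gamma=\E\big[(M+Z)^{-1}\big].
\end{equation}
Both operators are positive definite and lie in the range of $\E$. The first lemma is the only step that uses the constraint on processes.

\begin{lemma}\label{lem:var}
Let $Z\ge0$, $Z_A=\E_A(Z)$ and $Z_B=\E_B(Z)$. If $Z+\E(Z)=Z_A+Z_B$, then
\begin{equation}
\Tr(\id+Z_A)^{-1}+\Tr(\id+Z_B)^{-1}\ge4\Tr\big[\Gamma(\id+\Gamma)^{-1}\big].
\end{equation}
\end{lemma}

\begin{proof}
For $K>0$ and any operator $G$, expanding $\|K^{1/2}G-K^{-1/2}\|_2^2\ge0$ gives
\begin{equation}
\Tr K^{-1}\ge2\operatorname{Re}\Tr G-\Tr G^\dagger KG .
\end{equation}
We apply this with $K=\id+Z_A$ and with $\E_A(G)$ in place of $G$. Since $Z_A^{1/2}$ lies in the range of $\E_A$,
\begin{equation}
\|Z_A^{1/2}\E_A(G)\|_2=\|\E_A(Z_A^{1/2}G)\|_2\le\|Z_A^{1/2}G\|_2 .
\end{equation}
Therefore
\begin{equation}
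\Tr(\id+Z_A)^{-1}\ge2\operatorname{Re}\Tr G-\|\E_A(G)\|_2^2-\Tr G^\dagger Z_AG,
\end{equation}
and the same holds for $B$, with the same $G$.

The projections $\E_A$ and $\E_B$ commute, so $(\mathrm{id}-\E_A)(\mathrm{id}-\E_B)$ is an orthogonal projection. As in the Efron--Stein decomposition~\cite{ES}, this gives
\begin{equation}
\|\E_A(G)\|_2^2+\|\E_B(G)\|_2^2\le\|G\|_2^2+\|\E(G)\|_2^2 .
\end{equation}
The hypothesis says that $\id+Z_A+Z_B=M+Z$. Adding the bounds for $A$ and $B$, the left side of the lemma is therefore at least
\begin{equation}\label{eq:trial}
4\operatorname{Re}\Tr G-\Tr G^\dagger(M+Z)G-\|\E(G)\|_2^2 .
\end{equation}

Now choose $G=2(M+Z)^{-1}(\id+\Gamma)^{-1}$. Then $\E(G)=2\Gamma(\id+\Gamma)^{-1}$, and Eq.~\eqref{eq:trial} equals
\begin{equation}
\Tr\big[8\Gamma(\id+\Gamma)^{-1}-4\Gamma(\id+\Gamma)^{-2}-4\Gamma^2(\id+\Gamma)^{-2}\big].
\end{equation}
This is $4\Tr[\Gamma(\id+\Gamma)^{-1}]$.
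\end{proof}

The second lemma removes $\Gamma$ from the bound.

\begin{lemma}\label{lem:gamma}
For every $Z\ge0$,
\begin{equation}\label{eq:gamma}
4\Tr(\id+M)^{-1}-4\Tr\big[\Gamma(\id+\Gamma)^{-1}\big]\le\Tr\big[Z(\id+Z)^{-1}\big].
\end{equation}
\end{lemma}

\begin{proof}
Put $Y=M^{-1/2}ZM^{-1/2}$ and $D=(\id+Y)^{-1}$, and define
\begin{equation}
\nu=\E(Y),\qquad \gamma=\E(YD),\qquad \kappa=\E(DYD).
\end{equation}
Then $\nu=\id-M^{-1}$ and $0\le\gamma\le\id$. We use twice the identity
\begin{equation}\label{eq:res}
\begin{split}
(K-B)^{-1}={}&K^{-1}+K^{-1}BK^{-1}\\
&+K^{-1}B(K-B)^{-1}BK^{-1},
\end{split}
\end{equation}
which holds whenever $K$ and $K-B$ are invertible.

\emph{The left side of Eq.~\eqref{eq:gamma}.} Since $(M+Z)^{-1}=M^{-1/2}DM^{-1/2}$ and $D=\id-YD$, we have $\Gamma=M^{-1/2}(\id-\gamma)M^{-1/2}$. With $K=\id+M$, this gives
\begin{equation}
(\id+\Gamma)^{-1}=M^{1/2}(K-\gamma)^{-1}M^{1/2}.
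\end{equation}
Use $K^{-1}=\id-MK^{-1}$, $\Gamma(\id+\Gamma)^{-1}=\id-(\id+\Gamma)^{-1}$, and Eq.~\eqref{eq:res} with $B=\gamma$. The left side of Eq.~\eqref{eq:gamma} becomes
\begin{multline}
4\Tr\big\{M\big[(K-\gamma)^{-1}-K^{-1}\big]\big\}\\
=\Tr\big\{4MK^{-2}\big[\gamma+\gamma(K-\gamma)^{-1}\gamma\big]\big\}.
\end{multline}
The last square bracket is positive semidefinite. Moreover, $4MK^{-2}\le\id$ and $K-\gamma\ge\id$. Hence the left side is at most
\begin{equation}\label{eq:lhs}
\Tr\gamma+\Tr\gamma^2 .
\end{equation}

\emph{The right side of Eq.~\eqref{eq:gamma}.} We have $\id+Z=M^{1/2}(D^{-1}-\nu)M^{1/2}$, so $D^{-1}-\nu>0$. Equation~\eqref{eq:res} with $K=D^{-1}$ and $B=\nu$ gives $(D^{-1}-\nu)^{-1}\ge D+D\nu D$. Therefore
\begin{equation}\label{eq:rhs}
\begin{split}
\Tr\big[Z(\id+Z)^{-1}\big]&=\Tr\big[Y(D^{-1}-\nu)^{-1}\big]\\
&\ge\Tr YD+\Tr\nu DYD\\
&=\Tr\gamma+\Tr\nu\kappa ,
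\end{split}
\end{equation}
where the last line uses that $\nu$ lies in the range of $\E$.

\emph{Comparison.} It remains to show that $\Tr\gamma^2\le\Tr\nu\kappa$. The block matrix
\begin{equation}
\begin{pmatrix}Y&YD\\ DY&DYD\end{pmatrix}
=\begin{pmatrix}\id\\ D\end{pmatrix}Y\begin{pmatrix}\id&D\end{pmatrix}
\end{equation}
is positive semidefinite. Applying the completely positive map $\E$ to each block, and then conjugating by a unitary, we obtain
\begin{equation}
\begin{pmatrix}\nu&\gamma\\ \gamma&\kappa\end{pmatrix}\ge0,
\qquad
\begin{pmatrix}\kappa&-\gamma\\ -\gamma&\nu\end{pmatrix}\ge0 .
\end{equation}
The trace of the product of these two matrices is nonnegative, and it equals $2\Tr\nu\kappa-2\Tr\gamma^2$. Together with Eqs.~\eqref{eq:lhs} and \eqref{eq:rhs}, this proves the lemma.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:onebit}.} Let $g(x)=x/(1+x)$. For $Z$ as in Lemma~\ref{lem:var}, the two lemmas give
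\begin{multline}
\Tr(\id+Z_A)^{-1}+\Tr(\id+Z_B)^{-1}\\
\ge4\Tr(\id+M)^{-1}-\Tr g(Z).
\end{multline}
Substituting $(1+x)^{-1}=1-g(x)$ and $4(2+x)^{-1}=2-2g(x/2)$, we find
\begin{equation}\label{eq:trace}
\Tr g(Z_A)+\Tr g(Z_B)\le\Tr g(Z)+2\Tr g\big(\tfrac12\E(Z)\big).
\end{equation}

Let $\rho=\tau_{RA_1B_1}$. By Eq.~\eqref{eq:valid}, we may take $Z=\rho/t$ for any $t>0$. For $x\ge0$,
\begin{equation}
-x\ln x=\int_0^\infty\Big[g(x/t)-\frac{x}{1+t}\Big]dt .
\end{equation}
Subtract $2/(1+t)$ from both sides of Eq.~\eqref{eq:trace} and integrate over $t$. Since $\rho$, $\E_A(\rho)$, $\E_B(\rho)$ and $\E(\rho)$ all have unit trace, the result is
\begin{equation}
\begin{split}
H(\E_A(\rho))+H(\E_B(\rho))&\le H(\rho)+2\Tr\eta\big(\tfrac12\E(\rho)\big)\\
&=H(\rho)+H(\E(\rho))+1 .
\end{split}
\end{equation}
The terms $\log\dim(A_1)$ and $\log\dim(B_1)$ cancel between the two sides, leaving
\begin{equation}
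H(RB_1)+H(RA_1)\le H(RA_1B_1)+H(R)+1 .
\end{equation}
This is $I(A_1{:}B_1|R)\le1$, and Eq.~\eqref{eq:DeltaI} then gives $\Delta\ge-1$.

For the pure switch with $\lambda=1/2$, Eq.~\eqref{eq:switchpure} gives $I(A_1{:}B_1|R)=-\Delta\to1$ as $d\to\infty$. Both constants are therefore optimal. \qed

\section{Proofs of the multipartite statements}\label{app:multi}

For a set $S$ of parties, let $\tau_S$ be the marginal of $\tau$ on their inputs and outputs. We say that $k\in S$ is \emph{last in $S$} if $\tau_S$ is the tensor product of $\omega_{A_1^k}$ with a state of the remaining systems. We use the same term for other states on the same systems.

We rely on three known facts.

(F1) For every process, the references $A_1^1\cdots A_1^N$ are jointly maximally mixed, and each party $k$ is last in $\{k\}$~\cite{OCB,Araujo}.

(F2) A process has the fixed order $(k_1,\dots,k_N)$ if and only if $k_n$ is last in $\{k_1,\dots,k_n\}$ for every $n$~\cite{comb}.

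(F3) For a circuit with classical control of causal order~\cite{Wechs}, $W=\sum_\pi W_{\pi,F}$ with $W_{\pi,F}\ge0$, where $\pi$ runs over the orderings of all the parties. For each sequence $\mathbf k=(k_1,\dots,k_n)$ of distinct parties there is an operator $W_{\mathbf k}\ge0$ on the inputs of $k_1,\dots,k_n$ and the outputs of $k_1,\dots,k_{n-1}$. These operators satisfy
\begin{align}
\sum_{j\notin\mathbf k}\Tr_{A_0^j}W_{(\mathbf k,j)}&=W_{\mathbf k}\otimes\id_{A_1^{k_n}}&&(n<N),\label{eq:cc1}\\
\Tr_FW_{\mathbf k,F}&=W_{\mathbf k}\otimes\id_{A_1^{k_N}}&&(n=N).\label{eq:cc2}
\end{align}

\begin{lemma}\label{lem:dec}
For a causally separable process and any nonempty set $S$, the state $\tau$ is a convex combination of states in each of which some party is last in $S$.
\end{lemma}

\begin{proof}
Let $W^{\mathbf k}$ be the sum of $W_{\pi,F}$ over the orderings $\pi$ that begin with $\mathbf k$. We claim that tracing out $F$ and all parties outside $\mathbf k$ turns $W^{\mathbf k}$ into
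\begin{equation}
\Big(\prod_{j\notin\mathbf k}\dim(A_1^j)\Big)\,W_{\mathbf k}\otimes\id_{A_1^{k_n}} .
\end{equation}
For $n=N$ this is Eq.~\eqref{eq:cc2}. For smaller $n$ it follows by downward induction from $W^{\mathbf k}=\sum_{j\notin\mathbf k}W^{(\mathbf k,j)}$ and Eq.~\eqref{eq:cc1}.

Every ordering has a unique shortest initial segment $\mathbf k$ that contains $S$, and the final entry $k_n$ of that segment belongs to $S$. Thus $W$ is the sum of the $W^{\mathbf k}$ over these segments. Tracing out the parties of $\mathbf k$ that lie outside $S$ leaves the factor $\id_{A_1^{k_n}}$ intact. After normalization, each nonzero term is therefore a state in which $k_n$ is last in $S$.
\end{proof}

\begin{lemma}\label{lem:J}
For any state and any splitting, $\Delta_\pm\ge\pm J$, with equality if the state is pure. If some party is last in $S$, then $J=0$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:wm} gives $H(X_a|X_{\bar U}Q)\ge-H(X_a|X_UR)$, with equality for pure states. Inserting this in the definitions of $\Delta_\pm$ proves the first claim.

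If $k$ is last in $S$, then $X_k$ is in a product state with $X_{S\setminus\{k\}}R$. Hence $H(X_kX_VR)-H(X_VR)=H(X_k)$ for all $V\subseteq S\setminus\{k\}$. The second line of Eq.~\eqref{eq:J} then gives
\begin{equation}
J=H(X_k)\sum_{V\subseteq S\setminus\{k\}}(-1)^{|V|}=0,
\end{equation}
because $S\setminus\{k\}$ is not empty.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:multi}.} By Lemma~\ref{lem:J}, $\Delta_\pm\ge0$ on each of the states provided by Lemma~\ref{lem:dec}. Both $\Delta_+$ and $\Delta_-$ are sums of conditional entropies, so they are concave in $\tau$. \qed

\medskip
The next lemma is a converse to the second part of Lemma~\ref{lem:J}.

\begin{lemma}\label{lem:detect}
Suppose that $n=|S|\ge2$ and that no party is last in $S$. Then there is a splitting by two-outcome measurements for which $J\ne0$.
\end{lemma}

\begin{proof}
Let $\Theta$ be a Hermitian operator on the inputs of $S$, and let $\sigma_k$ be a traceless Hermitian operator on $A_1^k$ for each $k\in S$. For $z\in\mathbb R^S$, define
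\begin{equation}
f(z)=\Tr\Big[\tau_S\Big(\Theta\otimes\bigotimes_{k\in S}(\id+z_k\sigma_k)\Big)\Big].
\end{equation}
This function is affine in each $z_k$.

The operators $\Theta\otimes\sigma_k\otimes\bigotimes_{j\ne k}(\id+z_j\sigma_j)$ span all operators whose partial trace over $A_1^k$ is zero. Since $k$ is not last in $S$, the state $\tau_S$ is not orthogonal to all of them. Hence $\partial f/\partial z_k$ is a nonzero polynomial in $(\Theta,\sigma,z)$ for each $k$. The product of these polynomials is nonzero, so we can fix $\Theta$ and the $\sigma_k$ such that $f$ depends on every $z_k$. After rescaling, these operators have operator norm at most one. By (F1), $|f|\le1$ on $[-1,1]^S$.

Let $\delta\in(0,1)^S$ and $\theta\in[0,1)$. Measure $A_1^k$ with the effects $(\id+s_k\delta_k\sigma_k)/2$, and measure the inputs with the effects $(\id+r\theta\Theta)/2$, where $s_k,r=\pm1$. A measurement with effects $E_s$ is implemented by the isometry
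\begin{equation}
\ket\psi\mapsto\sum_s\ket s\otimes\big(\ket s\otimes E_s^{1/2}\ket\psi\big),
\end{equation}
with the factor in parentheses assigned to $Q$. This defines a splitting in which $X_SR$ is classical. By (F1), its distribution is
\begin{equation}
p(s,r)=2^{-n-1}\big[1+r\theta f(\delta s)\big],\qquad (\delta s)_k=\delta_ks_k .
\end{equation}

For $V\subseteq S$, let $f_V(s)$ be the value of $f$ at the point with coordinates $\delta_ks_k$ for $k\in V$ and $0$ for $k\notin V$. Averaging over $s_k$ amounts to setting $z_k=0$, so
\begin{equation}
H(X_VR)=|V|+2^{-n}\sum_sh\Big(\frac{1+\theta f_V(s)}2\Big).
\end{equation}
For $|x|\le1$ we have $h\big(\frac{1+x}2\big)=1-\sum_{j\ge1}b_jx^{2j}$, with $b_j=[2j(2j-1)\ln2]^{-1}>0$. Since $n\ge2$, the alternating sums of $1$ and of $|V|$ over $V\subseteq S$ both vanish. Equation~\eqref{eq:J} thus becomes
\begin{equation}
J=\sum_{j\ge1}b_j\theta^{2j}m_j,\qquad
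m_j=2^{-n}\sum_{V,s}(-1)^{|V|}f_V(s)^{2j}.
\end{equation}

The numbers $m_j$, together with $m_0=0$, are the moments of a finitely supported signed measure. This measure places the weight $2^{-n}(-1)^{|V|}$ at the point $f_V(s)^2$ for each pair $(V,s)$. As a polynomial in $\delta$, the quantity $f(\delta)^2$ depends on every $\delta_k$, whereas $f_V(s)^2$ does not if $V\ne S$. We can therefore choose $\delta$ such that $f(\delta)^2\ne f_V(s)^2$ for all $s$ and all $V\ne S$.

For this choice, the weight at $f(\delta)^2$ comes only from terms with $V=S$. These have a common sign, so the measure is not zero. A nonzero signed measure of finite support has a nonzero moment, by the invertibility of Vandermonde matrices. Thus $m_j\ne0$ for some $j\ge1$, and $J\ne0$ for some $\theta$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:complete}.} (a) Suppose that the process has a fixed order. By (F2), the latest member of any set $S$ is last in $S$, so $J=0$ by Lemma~\ref{lem:J}.

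Conversely, start from the set of all parties and repeatedly remove a party that is last in the current set. If this empties the set, the process has a fixed order by (F2). Otherwise the procedure stops at a set $S$ in which no party is last, and $|S|\ge2$ by (F1). Lemma~\ref{lem:detect} then gives a splitting with $J\ne0$.

(b) A violation implies indefinite causal order by Theorem~\ref{thm:multi}. Conversely, a process with indefinite causal order has no fixed order, so part (a) gives a splitting with $J\ne0$. If the process is pure, then $\Delta_\pm=\pm J$ by Lemma~\ref{lem:J}, and one of the two is negative. \qed

\end{document}
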